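# Exact on-line detection of the resting–oscillation transition from the fast variable alone, without time-scale separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Franci and Postoyan designed a detector for the transition between rest and oscillation in a planar system with an unknown sigmoid. Their theorems require a small time-scale ratio and measurement of both states, and their detector is biased. We prove their stability theorem for arbitrary time-scale ratio, with the exact threshold and with only the fast state measured. The input range is explicit, and for odd sigmoids its constant is optimal. We then construct a detector that computes the stability margin exactly from the fast state. It does so in finite time unless the equilibrium is a stable node, in which case its sign is still eventually correct. Under bounded noise it attains the optimal error exponent.

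## 1. Setting and previous results

Consider
$$\dot x=-x+S(\beta x+u-y),\qquad \dot y=\varepsilon(x-y),\tag{1}$$
with constants $\beta,u\in\mathbb R$ and $\varepsilon>0$. Here $S$ is a *sigmoid*: it is smooth, $S(0)=0$, $S'>0$, $zS''(z)<0$ for $z\neq0$, and $S'(\pm\infty)=0$. Put $\beta_c=1/S'(0)$.

The condition at infinity holds for every bounded $S$. It is not listed in [1], but some such condition is needed there too. For $S(z)=z+\tanh z$, $\beta=5/4$ and $\varepsilon<1/4$, the divergence of (1) is positive everywhere, so there is no cycle.

The best result I know for this detection problem is that of Tang, Franci and Postoyan [1]. Their detector is
$$\dot\xi=-kx(-x^3+\xi x+u-\hat y),\qquad k>0,\tag{2}$$
with $\hat y=y$. Their main results state the following for sufficiently small $\varepsilon$.

- **[1, Theorem 2].** If $\beta<\beta_c$ and $u\ne0$, the cascade (1)–(2) has a globally asymptotically stable equilibrium. If $\beta_c<\beta<1+\beta_c$ and $|u|$ is sufficiently small, it has an almost globally asymptotically stable cycle. Both are locally exponentially stable.
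- **[1, Theorem 3].** In the first case $\xi$ converges to $\xi^*(x)=x^2+\beta-S^{-1}(x)/x$. In the second it follows $\xi^*(x)$ to within $O(\varepsilon)$ most of the time.

The bounds on $\varepsilon$ and $u$ are not explicit. The target $\xi^*=\beta-\beta_c+O(x^2)$ is biased and can have the wrong sign. For example, take $S=\tanh$, $\beta=0.9$ and $u=\operatorname{artanh}\frac12+0.05$. The system rests at $x=\frac12$, yet $\xi^*\approx0.051>0$.

Remark 3 of [1] leaves open the case where only $x$ is measured. It suggests using
$$\dot{\hat y}=\nu(x-\hat y),\qquad \nu>0.\tag{3}$$

Other identification methods work under different assumptions. The adaptive observers of [2] require a known finite parametrization of the nonlinearities. The method of [3] uses feedback experiments, and [4] fits approximate models to periodic signals.

For uniqueness of cycles, the closest tools are Massera's theorem [5] and the Dulac functions of Cherkas and Gasull–Giacomini [6]. Our Dulac function modifies one from [6]. The criterion given there fails for every $u\ne0$ (see the remark after Lemma 4). Sansone-type criteria, including the recent [7], impose an equality between two values of the potential, whereas we need a whole interval of inputs.

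## 2. New results

Define
$$f(z)=1+\varepsilon-\beta S'(z),\qquad h(z)=z+(1-\beta)S(z),$$
$$F(z)=\int_0^z f,\qquad K(z)=\int_0^z h.$$
If $\beta<1+\beta_c$, then $\inf h'>0$. System (1) then has a unique equilibrium $X^*=(x^*,x^*)$, where $x^*=S(z^*)$ and $h(z^*)=u$. With $\sigma=S'(z^*)$, its Jacobian satisfies
$$J=\begin{pmatrix}\beta\sigma-1&-\sigma\\ \varepsilon&-\varepsilon\end{pmatrix},\qquad \det J=\varepsilon h'(z^*)>0,\qquad \operatorname{tr}J=-f(z^*)=\sigma\mu,\tag{4}$$
where
$$\mu=\beta-(1+\varepsilon)/\sigma .$$
We call $\mu$ the *margin*. The equilibrium is a sink if $\mu<0$ and a source if $\mu>0$. The quantity $\beta-\beta_c$ of [1] is the value of $\mu$ at $u=0$, $\varepsilon=0$. Let $\alpha$ be the largest real part of an eigenvalue of $J$. It has the same sign as $\mu$.

### Stability without time-scale separation

**Theorem 1.** Let $\varepsilon,k>0$ and $\beta<1+\beta_c$. In (2), either take $\hat y=y$ or generate $\hat y$ by (3) with any $\nu>0$.

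**(a)** Suppose $\beta\le(1+\varepsilon)\beta_c$. Then $X^*$ is globally asymptotically stable for every $u$. If $u\ne0$, the cascade has a globally asymptotically and locally exponentially stable equilibrium, at which $\xi=\xi^*(x^*)$.

**(b)** Suppose $\beta>(1+\varepsilon)\beta_c$, and let $z_-<0<z_+$ be the two zeros of $f$. Assume that
$$-\frac{2K(z_-)}{2|z_-|+z_+}\le u\le\frac{2K(z_+)}{2z_++|z_-|},\tag{5}$$
or that
$$S\text{ is odd and }\ |u|\le\bar u:=K(z_+)/z_+.\tag{6}$$
Then (1) has exactly one cycle. The cascade has a locally exponentially stable cycle that attracts every solution with $(x(0),y(0))\ne X^*$.

**(c)** The constant in (6) is optimal. Let $\lambda>1$, and let $\varepsilon,\beta>0$ satisfy $\varepsilon(\beta-1)<1$, as every pair in (b) does. Then there are a bounded odd sigmoid with $(1+\varepsilon)\beta_c<\beta<1+\beta_c$ and an input $u\in(\bar u,\lambda\bar u)$ for which $X^*$ is a source and (1) has at least three cycles.

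For fixed $\beta\in(\beta_c,1+\beta_c)$, the interval (5) tends to a neighbourhood of $0$ as $\varepsilon\to0$. So Theorem 1 contains [1, Theorem 2], and it extends that theorem to the observer (3). For $S=\tanh$, $\beta=1.2$ and $\varepsilon=0.001$, values simulated in [1], it gives $\bar u\approx0.174$.

### An exact detector

For a $C^2$ signal $x$, put $w=x+\dot x$. A *turn* is a pair of compact time intervals $I_+,I_-$ such that $\pm\dot w>0$ on $I_\pm$ and
$$w(I_+)=w(I_-)=W=[c_0,c_1],\qquad c_0<c_1.$$
We call $W$ its range. For $c\in W$, let $t_\pm(c)\in I_\pm$ be the times at which $w=c$.

Once a turn has been observed, the detector proceeds as follows. It knows none of $S,\beta,\varepsilon,u,y$.

1. For each $c\in W$, solve the two linear equations
$$\hat A(c)\,\dot w(t_\pm(c))+\hat B(c)=\dot x(t_\pm(c)).\tag{7}$$
2. Find the least-squares fit in $L^2(W)$
$$\hat B(c)\approx\hat\varepsilon\int_{c_0}^c\hat A+\hat q\,c+\hat q_0.$$
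Put $\hat\gamma=(1-\hat q+\hat q/\hat\varepsilon)^{-1}$ and $\hat\beta=\hat\gamma(1-\hat q)$.
3. If $0\in W$, put $\hat\beta_c=\hat\gamma\hat A(0)$.
4. If $\hat B$ has a zero $c^*\in W$, call the turn *central*. Put $\hat\sigma=1/(\hat\gamma\hat A(c^*))$, and compute $\hat\mu$ and $\hat\alpha$ from $\hat\beta,\hat\varepsilon,\hat\sigma$ using (4).

Until a central turn has been observed, the detector outputs $\hat\alpha(t)=\ddot x(t)/\dot x(t)$, or $0$ when $\dot x(t)=0$.

**Theorem 2.** Consider any nonconstant solution of (1), for any sigmoid, any $\varepsilon>0$ and any $u$.

**(a)** For every $\beta$, every turn gives $\hat\varepsilon=\varepsilon$ and $\hat\beta=\beta$. If $0\in W$, it gives $\hat\beta_c=\beta_c$.

Assume now that $\beta<1+\beta_c$.

**(b)** Every central turn gives $\hat\mu=\mu$ and $\hat\alpha=\alpha$. Unless $X^*$ is a stable node (both eigenvalues real and negative), central turns occur after every time $t_0$.

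**(c)** If no central turn occurs, $\hat\alpha(t)$ converges to a negative eigenvalue of $J$. This eigenvalue is $\alpha$, except on the one-dimensional strong stable manifold when the eigenvalues are distinct. Thus $\operatorname{sgn}\hat\alpha(t)=\operatorname{sgn}\mu$ for all large $t$, for every nonconstant solution.

**(d)** Under the hypotheses of Theorem 1(b), let $T$ be the period. Every sufficiently late window of length $2T$ contains a turn that gives both $\mu$ and $\beta-\beta_c$ exactly.

### Optimality under noise

Fix an integer $r\ge3$ and $L>0$. Fix reference data $(S,\beta,\varepsilon,u,x(0),y(0))$ with $\beta<1+\beta_c$. Assume that the solution has a turn in $(0,L)$ with $x^*\in\operatorname{int}W$. Let $\mathcal N_\delta$ be the set of data within $\delta$ of the reference, with sigmoids compared in the $C^r(\mathbb R)$ norm.

We observe a measurable $\tilde x$ with $|\tilde x-x|\le\eta$ on $[0,L]$. Choose $\varphi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,r$. Apply the detector to
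$$\hat x=b^{-1}\varphi(\cdot/b)*\tilde x\quad\text{on }[b,L-b],\qquad b=\eta^{1/(r+1)}.$$
An *$\ell$-turn* is a turn with $|W|\ge\ell$ and $|\dot w|\ge\ell$ on $I_\pm$.

**Theorem 3.** There are $\ell,\delta,C>0$ such that the following hold for all small $\eta$.

**(a)** For every member of $\mathcal N_\delta$ and every admissible noise, $\hat x$ has a central $\ell$-turn. Any such turn, with any choice of $c^*$, gives
$$|\hat\mu-\mu|\le C\eta^{(r-1)/(r+1)}.$$
Any $\ell$-turn with $0\in W$ gives $\beta-\beta_c$ with the same error bound.

**(b)** Suppose the reference has $u\ne0$ or $S'''(0)\ne0$. Then every estimator of $\mu$ has worst-case error at least $C^{-1}\eta^{(r-1)/(r+1)}$ on $\mathcal N_\delta$. This remains true if the estimator is also given $\beta,\varepsilon,u$ and a record of $y$ with noise at most $\eta$.

**Scope.** The new detector stores a segment of the signal, whereas (2) is a scalar differential equation. The constants in Theorem 3 are local, and I claim no noise bound for the limit in Theorem 2(c). Outside the ranges of Theorem 1, $\mu<0$ means local stability and does not exclude cycles. I do not know whether (5) is optimal.

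## 3. Reduction to a Liénard equation

All solutions of (1) are bounded in forward time. Indeed, with $X=(x,y)$, the vector field is a linear field with eigenvalues $-1,-\varepsilon$ plus a term that is $o(|X|)$ at infinity. A quadratic Lyapunov function of the linear field therefore decreases outside a compact set.

Put
$$z=\beta x+u-y,\qquad \gamma=\beta+\varepsilon(1-\beta).$$
Then $w=x+\dot x=S(z)$. Substituting $x-y=(1-\beta)(S(z)-\dot x)+z-u$ into $\dot z=\beta\dot x-\varepsilon(x-y)$ gives
$$\dot z=\gamma\dot x-\varepsilon(h(z)-u).\tag{8}$$
Differentiating, and using $\ddot x=S'(z)\dot z-\dot x$ and (8), we obtain
$$\ddot z+f(z)\dot z+\varepsilon(h(z)-u)=0.\tag{9}$$

If $\gamma\ne0$, the map $(x,y)\mapsto(z,\dot z)$ is a diffeomorphism of the plane, by (8) and $\dot x=S(z)-x$. If $\gamma=0$, then (8) is a scalar autonomous equation, so $z$ is monotone.

Along (9),
$$E=\tfrac12\dot z^2+\varepsilon(K(z)-uz)\quad\text{satisfies}\quad\dot E=-f(z)\dot z^2.\tag{10}$$
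For $\beta\ne0$ we also have the identity
$$h(z)=\kappa z+\rho F(z),\qquad \kappa=\frac{1-\varepsilon(\beta-1)}{\beta},\quad \rho=\frac{\beta-1}{\beta}.\tag{11}$$

## 4. Proof of Theorem 1

### 4.1 Rest

In case (a), $f(z)>0$ for $z\ne0$. The energy $E$ is proper and has its unique minimum at $(z^*,0)$. By (10) and LaSalle's principle, this point is globally asymptotically stable for (9). The relations $\dot x=-x+S(z)$ and $y=\beta x+u-z$ transfer stability and convergence to $X^*$.

If $u\ne0$, then $z^*\ne0$. Hence $x^*\ne0$, and $J$ is Hurwitz by (4).

### 4.2 The key inequality

In case (b), $\varepsilon(\beta-1)<\varepsilon\beta_c<1$. Consequently
$$\kappa>0,\qquad \gamma>\beta-\varepsilon\beta_c>0.$$
Also $zf'(z)>0$ for $z\ne0$, $f(0)<0$ and $f(\pm\infty)>0$. So $f$ has exactly two zeros $z_\pm$.

The symmetry $(x,y,u,S)\mapsto(-x,-y,-u,-S(-\,\cdot))$ lets us assume $u\ge0$, so that $z^*\ge0$. Put
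$$P(z)=K(z)-uz-C_0,\qquad C_0=\begin{cases}u|z_-|/2&\text{under (5)},\\ 0&\text{under (6)}.\end{cases}$$
The function $P$ is strictly convex, with its minimum at $z^*$. We have $P(z_-)>0$ and $P(0)\le0$, and the hypothesis on $u$ says that $P(z_+)\ge0$. Therefore $\{P\le0\}=[p_-,p_+]$, where
$$z_-<p_-\le0\le z^*\le p_+\le z_+,\qquad z^*<z_+.\tag{12}$$
In particular $f(z^*)<0$, so $X^*$ is a source. Define
$$\Phi=F-F(z^*),\qquad M=2fP-\Phi P'.$$

**Lemma 4.** $M\ge0$ on $\mathbb R$, and $M>0$ outside $[z_-,z_+]$.

*Proof.* By (11), $P'=\kappa(z-z^*)+\rho\Phi$ and $P''=\kappa+\rho f$. Hence
$$M'=2f'P+fP'-\Phi P''=2f'P+\kappa\int_{z^*}^z\big(f(z)-f(s)\big)\,ds.\tag{13}$$

*Case $0\le z\le p_+$.* Here $f\le0$ and $P\le0$. Moreover $P'$ has the sign of $z-z^*$, and $\Phi$ has the opposite sign. So $M\ge0$.

*Case $z>p_+$.* Both terms on the right of (13) are positive. So $M(z)>M(p_+)\ge0$.

*Case $z<0$, under (5).* Let $M_0=2fK-Fh$. As in (13),
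$$M_0'=2f'K+\kappa(zf-F).$$
For $z<0$ we have $f'<0$, $K>0$ and $zf-F=\int_0^z(f(z)-f(s))\,ds<0$. Since $M_0(0)=0$, it follows that $M_0(z)>0$. Expanding $M$ with $2C_0=-uz_-$ gives
$$M=M_0-u(zf-F)-u(z-z_-)f+F(z^*)(h-u).$$
For $z<0$ we have $(z-z_-)f(z)\le0$ and $h(z)-u<0$. Also $F(z^*)\le0$. Thus $M\ge M_0>0$.

*Case $z<0$, under (6).* Now $f$ is even, $P(0)=0$, $P(z)>0$ and $P'(z)<0$.

If $-z^*\le z<0$, then
$$\Phi(z)=\int_z^{z^*}|f|\ge\int_z^{-z}|f|\ge2|z|\,|f(z)|.$$
Convexity gives $P(z)\le|z|\,|P'(z)|$. Therefore $M=-2|f|P+\Phi|P'|\ge0$.

If $z<-z^*$, then $f(z)\ge f(s)$ for all $s\in[z,z^*]$, and (13) gives $M'(z)<0$. So $M(z)>M(-z^*)\ge0$. Since $z_-=-z_+<-z^*$, the lemma follows. ∎

*Remark.* The corresponding criterion of [6] requires that $2fG-\Phi G'$ not change sign, where $G=P-P(z^*)$. By the computation in (13), this function equals
$$\tfrac16f'(z^*)\big(2h'(z^*)+\kappa\big)(z-z^*)^3+O\big((z-z^*)^4\big).$$
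It therefore changes sign whenever $u\ne0$. Lowering the potential from $G$ to $P$ removes this obstruction.

### 4.3 Uniqueness of the cycle

Let $V=\dot z^2+\Phi(z)\dot z+2\varepsilon P(z)$. Using $\ddot z=-f\dot z-\varepsilon P'$, we find
$$\dot V+f(z)V=\varepsilon M(z).\tag{14}$$

Take any cycle, with period $T$. By (10), $\int_0^Tf(z)\dot z^2\,dt=0$, so the cycle is not contained in the strip $z_-\le z\le z_+$. Choose $t=0$ at an extremum of $z$ outside this strip. There $V=2\varepsilon P>0$ and $M>0$.

By (14) and Lemma 4, the function $V(t)\exp\int_0^tf(z)$ is nondecreasing, and it increases strictly near $t=0$. Since $V(T)=V(0)$, we conclude that
$$V>0\text{ on the cycle},\qquad\int_0^Tf(z)\,dt>0.\tag{15}$$
The divergence of (9) is $-f$, so every cycle is hyperbolic and attracting.

Solutions are bounded and the only equilibrium is a source. By the Poincaré–Bendixson theorem, every nonconstant solution tends to a cycle.

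Suppose there were two cycles. Both surround $X^*$, so they bound an invariant annulus without equilibria. Take a point of the annulus close to, but not on, a boundary cycle. It is not periodic. Its backward limit set is a cycle, which cannot be attracting. This contradicts (15), so the cycle is unique.

We record one more consequence. By (15), $P>0$ at both extreme values of $z$ on the cycle. These values lie on opposite sides of $z^*$. So (12) gives
$$\min z<0\le z^*<\max z.\tag{16}$$

### 4.4 The cascade

We use an elementary fact. Let $\bar p,\bar g$ be continuous and $T$-periodic with $\int_0^T\bar p>0$, and suppose that $p-\bar p\to0$ and $g-\bar g\to0$. Then every solution of $\dot v=-pv+g$ approaches the unique periodic solution $\bar v$ of $\dot v=-\bar pv+\bar g$. Indeed, $e=v-\bar v$ satisfies $\dot e=-pe+o(1)$, and $\exp(-\int_s^tp)$ decays exponentially in $t-s$, uniformly in $s$.

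In case (a) with $u\neq0$, $(x,y)$ tends to a constant with $x^*\ne0$. In case (b), it approaches a periodic solution, because hyperbolic cycles have asymptotic phase. On that solution $\int_0^Tx^2>0$.

Apply the fact first to (3), if it is used, and then to (2) with $p=kx^2$. This proves attraction in both cases. In case (a) the limit of $\xi$ is $x^{*2}+1-u/x^*$. This equals $\xi^*(x^*)$ because $u=S^{-1}(x^*)+(1-\beta)x^*$.

The linearized cascade is block triangular. Its additional eigenvalues in case (a) are $-\nu$ and $-kx^{*2}$. Its additional Floquet multipliers in case (b) are $e^{-\nu T}$ and $\exp(-k\int_0^Tx^2)$. (The entries with $\nu$ are absent when $\hat y=y$.) This proves local exponential stability and completes (a) and (b).

### 4.5 Optimality of the input range

Under the hypotheses of (c), $\kappa>0$. Choose $\theta$ with $1<2\theta<\min(2,\lambda)$. Let
$$\phi(z)=z^2-1+L_1\omega(z)-L_2\chi(z),$$
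where $\omega,\chi\ge0$ are smooth even functions with these properties:

- $\omega$ vanishes on $[-1,1]$, and is positive and increasing on $(1,\infty)$;
- $\chi\not\equiv0$ is nonincreasing on $[0,\infty)$, and is supported in $|z|<\theta-\frac12$.

For $L_1,L_2>0$ we have $z\phi'(z)>0$ for $z\ne0$, and $\phi(\pm1)=0$. Put
$$I(R)=\int_{-R}^R\phi(\theta+s)\sqrt{R^2-s^2}\,ds.$$
The value $I(\frac12)$ does not depend on $L_2$. It is positive for large $L_1$, because $\theta+\frac12>1$. Fix such an $L_1$, and then take $L_2$ so large that $I(2)<0$.

For small $a>0$, define $S$ on $[-4,4]$ by $S(0)=0$ and $S'=(1+\varepsilon-a\phi)/\beta$. Extend $S'$ to a smooth, even, positive, integrable function with negative derivative on $(0,\infty)$. Then $S$ is a bounded odd sigmoid.

On $[-4,4]$ we have $f=a\phi$, so $z_\pm=\pm1$. By (11), $h=\kappa z+O(a)$ in $C^1[-4,4]$. The inequalities $f(0)<0<h'(0)$ give $(1+\varepsilon)\beta_c<\beta<1+\beta_c$.

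Take $u=\kappa\theta$. As $a\to0$, we have $u/\bar u\to2\theta$ and $z^*\to\theta<1$. So for small $a$, $u\in(\bar u,\lambda\bar u)$ and $X^*$ is a source.

Let $\Omega=\sqrt{\varepsilon\kappa}$ and $R\in\{\frac12,2\}$. As $a\to0$, the solution of (9) starting at $(\theta+R,0)$ converges on bounded time intervals to $\theta+R\cos\Omega t$. By (10), its energy at the first return to the transversal $\{\dot z=0,\ z>z^*\}$ has changed by
$$-2a\Omega I(R)+o(a).$$
The energy increases with $z$ along this transversal. Thus the orbit with $R=\frac12$ returns further in, and the orbit with $R=2$ returns further out.

Close each of these two arcs by a segment of the transversal. This gives a forward invariant disc $D_1$ inside a backward invariant disc $D_2$. The only equilibrium is a source in $D_1$, and forward solutions are bounded. The Poincaré–Bendixson theorem gives one cycle in $D_1$, one in $D_2\setminus D_1$ (using backward time), and one outside $D_2$. ∎

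## 5. Proof of Theorem 2

**(a)** If a turn exists, then $z$ is not monotone, so $\gamma\ne0$. Let $Z=S^{-1}$. Since $z=Z(w)$, equation (8) becomes
$$A(w)\dot w+B(w)=\dot x,\tag{17}$$
where
$$A(c)=\frac{Z'(c)}\gamma,\qquad B(c)=\frac\varepsilon\gamma\big(Z(c)+(1-\beta)c-u\big).$$
The system (7) has determinant $\dot w(t_+)-\dot w(t_-)>0$. Hence $\hat A=A$ and $\hat B=B$ on $W$. Moreover, for some constant $q_0$,
$$B(c)=\varepsilon\int_{c_0}^cA+qc+q_0,\qquad q=\varepsilon(1-\beta)/\gamma.\tag{18}$$

The function $Z''$ vanishes only at $0$. So $\int_{c_0}^cA$, $c$ and $1$ are linearly independent on $W$, and the fit returns $\hat\varepsilon=\varepsilon$ and $\hat q=q$.

Finally, $1-q=\beta/\gamma$ and $q/\varepsilon=(1-\beta)/\gamma$. Thus $\hat\gamma=\gamma$ and $\hat\beta=\beta$. If $0\in W$, then $\hat\beta_c=Z'(0)=\beta_c$.

**(b), (c)** We have $B=\varepsilon(h\circ Z-u)/\gamma$, whose only zero is $x^*$. A turn is therefore central exactly when $x^*\in W$. In that case $\hat\sigma=1/Z'(x^*)=\sigma$, so $\hat\mu=\mu$ and $\hat\alpha=\alpha$.

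Now suppose that no central turn occurs after time $t_0$. We show that $X^*$ is a stable node and that $\ddot x/\dot x$ tends to an eigenvalue of $J$.

*Step 1: $z-z^*$ eventually does not change sign.* If $\gamma=0$, this follows from (8). If $\gamma\ne0$, every zero of $z-z^*$ is simple, because $(z^*,0)$ corresponds to the equilibrium. Two consecutive zeros would be crossings in opposite directions, and would give a central turn.

*Step 2: the solution converges.* The function $\dot z+F(z)$ is bounded. Its derivative $-\varepsilon(h(z)-u)$ eventually has one sign, so it is integrable. It is also uniformly continuous, so it tends to zero. Hence $z\to z^*$, and then $X\to X^*$ as in Section 4.1.

*Step 3: its direction converges.* Write $X-X^*=R\,e(\vartheta)$, with $R>0$ and $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$. Then
$$\dot\vartheta=\Theta(\vartheta)+o(1),\qquad\Theta(\vartheta)=\det\big(e(\vartheta),Je(\vartheta)\big).$$
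The zeros of $\Theta$ are the real eigendirections of $J$. They are isolated, since $J$ is not scalar.

By Step 1, $X-X^*$ eventually stays in a closed half-plane, so $\vartheta$ is bounded. Any value at which $\Theta\ne0$ can eventually be crossed in only one direction. It follows that $\vartheta$ converges, necessarily to a zero of $\Theta$. The limiting unit vector $e$ satisfies $Je=\lambda e$ for some real $\lambda$.

*Step 4: conclusion.* Since $\dot R/R\to\lambda$ and $R\to0$, we have $\lambda\le0$. As $\det J>0$, both eigenvalues are real and negative. This proves (b).

Furthermore, $\dot X/R\to\lambda e$ and $\ddot X/R\to\lambda^2e$. The first component of $e$ is nonzero, because $J_{12}\ne0$. Hence $\ddot x/\dot x\to\lambda$. If the eigenvalues are distinct, the only orbits tangent to the faster eigendirection are the two branches of the strong stable manifold. This proves (c).

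**(d)** A cycle meets each of the transversals $\{\dot z=0,\ z>z^*\}$ and $\{\dot z=0,\ z<z^*\}$ exactly once. So $\dot w=S'(z)\dot z$ vanishes on the cycle only at its two extrema.

By (16), there is a compact interval $W$ that contains $0$ and $x^*$ in its interior and lies in the interior of the range of $w$ on the cycle. Every window of length $2T$ contains a complete upward passage and a complete downward passage of the periodic solution through a slightly larger interval.

For any nonconstant solution, $(w,\dot w)$ approaches its value along a time shift of the periodic solution. Every sufficiently late window of length $2T$ therefore contains a turn with range $W$. Apply (a) and (b). ∎

## 6. Proof of Theorem 3

The proof uses two standard devices of nonparametric estimation: kernel smoothing and a two-point lower bound.

**(a)** For small $\delta$, the signals $x$ arising from $\mathcal N_\delta$ are uniformly bounded in $C^{r+1}[0,L]$. Taylor's formula and the moment conditions give
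$$\Delta:=\|\hat x-x\|_{C^2[b,L-b]}=O(b^{r-1}+\eta b^{-2})=O\big(\eta^{(r-1)/(r+1)}\big).\tag{19}$$
Put $\hat w=\hat x+\dot{\hat x}$. Choose $\ell$ so small that the reference turn has $|\dot w|\ge2\ell$, and so that $W'=[c_0+\ell,c_1-\ell]$ has length at least $\ell$ and contains $x^*$ in its interior.

Choose a compact interval $Q\subset S(\mathbb R)$ whose interior contains the reference set $w([0,L])$. For small $\delta$ and $\eta$, the following hold uniformly on $\mathcal N_\delta$:

- $w$, $\hat w$ and $x^*$ lie in $Q$;
- $\varepsilon$ and $|\gamma|$ are bounded away from zero;
- $A$ and $B$ are close in $C^1(Q)$ to their reference values;
- $|A|$ and $|B'|$ are bounded away from zero on $Q$.

Take any $\ell$-turn of $\hat x$, and now write $W=[c_0,c_1]$ for its range. At the times $t_\pm(c)$ we have $|w-c|=O(\Delta)$. So (17) gives
$$A(c)\,\dot{\hat w}(t_\pm(c))+B(c)=\dot{\hat x}(t_\pm(c))+O(\Delta).$$
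The system (7) has bounded coefficients and determinant at least $2\ell$. Therefore
$$\sup_W\big(|\hat A-A|+|\hat B-B|\big)=O(\Delta).\tag{20}$$

For the reference $A$, the Gram matrix of $\int_{c_0}^cA$, $c$, $1$ in $L^2(W)$ is positive definite. By compactness, this holds uniformly over intervals $W\subset Q$ with $|W|\ge\ell$. For small $\delta$ and $\eta$, it remains true with $\hat A$ in place of $A$.

By (18) and (20), the true coefficients leave a residual $O(\Delta)$ in the least-squares problem. Hence $\hat\varepsilon-\varepsilon$ and $\hat q-q$ are $O(\Delta)$. The same bound follows for $\hat\gamma-\gamma$ and $\hat\beta-\beta$, and for $\hat\beta_c-\beta_c$ when $0\in W$.

If $\hat B(c^*)=0$, then $B(c^*)=O(\Delta)$, and so $c^*-x^*=O(\Delta)$. It follows that $\hat\sigma-\sigma$ and $\hat\mu-\mu$ are $O(\Delta)$. With (19), this gives the error bounds.

It remains to find a central $\ell$-turn. The function $\hat w$ is $C^1$-close to the reference $w$, so there is an $\ell$-turn with range $W'$. By (20), $\hat B$ has opposite signs at the endpoints of $W'$. This turn is central.

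**(b)** Take an odd $\psi\in C_c^\infty(-1,1)$ with $\psi'(0)=1$. For small $s>0$, replace the reference sigmoid by
$$S_s(z)=S(z)+a\,s^r\psi\big((z-z^*)/s\big),$$
and keep all other data. For a small fixed $a>0$, we have $\|S_s-S\|_{C^r}\le\delta$.

We check that $S_s$ is a sigmoid for small $s$. Clearly $S_s(0)=0$, $S_s'>0$ and $S_s'(\pm\infty)=0$. It remains to check the sign of $S_s''$.

- If $u\ne0$, then $S''(z^*)\ne0$, and the change in $S''$ is $O(s^{r-2})$.
- If $u=0$, then $z^*=0$ and $|S''(z)|\ge\frac12|S'''(0)|\,|z|$ near $0$. Since $\psi''(0)=0$, the change in $S''$ is at most $a\,s^{r-3}\|\psi'''\|_\infty|z|$. For small $a$, the sign is preserved.

The equilibrium is unchanged, while $\sigma$ increases by $a\,s^{r-1}$. The two margins therefore differ by at least $C_1s^{r-1}$, for some $C_1>0$.

The reference solution is nonconstant and has $\gamma\ne0$. So the zeros of $z(t)-z^*$ on $[0,L]$ are simple, and the set of times with $|z(t)-z^*|<s$ has measure $O(s)$. The perturbed vector fields are uniformly Lipschitz. Gronwall's inequality, with the perturbation evaluated along the reference solution, gives
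$$\sup_{[0,L]}|X_s-X|\le C_2\int_0^L|S_s(z(t))-S(z(t))|\,dt\le C_3s^{r+1}.$$

Choose $s$ so that $C_3s^{r+1}=\eta$. The exact reference record of $(x,y)$ is then an admissible observation for both systems, and they share $\beta,\varepsilon,u$. Any estimator therefore errs on one of them by at least $\frac12C_1s^{r-1}$. This is a positive constant times $\eta^{(r-1)/(r+1)}$. ∎

The same perturbation explains the exception in Theorem 2(b). If a solution approaching a stable node avoids $z=z^*$ on $[0,L]$, then for small $s$ the sigmoid $S_s$ changes $\mu$ without changing the record. Under the nondegeneracy condition of Theorem 3(b), no detector can recover $\mu$ from such a record.

## References

1. Y. Tang, A. Franci, R. Postoyan, *On-line detection of qualitative dynamical changes in nonlinear systems: the resting-oscillation case*, Automatica 100 (2019); arXiv:1611.05820.
2. T. B. Burghi, R. Sepulchre, *Adaptive observers for biophysical neuronal circuits*, arXiv:2111.02176.
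3. T. B. Burghi, M. Schoukens, R. Sepulchre, *Feedback for nonlinear system identification*, European Control Conference, 2019.
4. S. L. Lacy, D. S. Bernstein, *Identification of systems with limit cycles*, American Control Conference, 2003.
5. J. L. Massera, *Sur un théorème de G. Sansone sur l'équation de Liénard*, Boll. Un. Mat. Ital. 9 (1954).
6. A. Gasull, H. Giacomini, *Effectiveness of the Bendixson–Dulac theorem*, arXiv:2101.03874, Section 3.2, and the references there to L. A. Cherkas.
7. H. Chen, D. Xiao, R. Zhang, *Some new criteria for the uniqueness of limit cycles in Rayleigh–Liénard systems*, arXiv:2610.33114.
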